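\documentclass[12pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{{\Large Extreme Quantiles of Latent Heterogeneity in Short Panels: Optimal Tail Estimation When the Noise Dominates the Signal}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the tail index and the extreme quantiles of a \textit{latent} variable from a fixed number of noisy measurements, as few as two. Existing asymptotic theory needs noise that is negligible in the tail. For independent noise with arbitrary unknown distributions, we establish identification, a polynomial convergence rate, and asymptotically normal $t$-statistics, although the latent distribution as a whole need not be identified. Under polynomial envelopes on the noise, the minimax rate is exactly $n^{-\rho/(2\rho+\max\{\alpha,2\alpha-\kappa\})}$, where $\alpha$ is the tail index, $\rho$ is the second-order parameter, and $\kappa$ measures how rarely the noise can imitate the signal. For instance, two measurements with Cauchy errors yield the same rate as direct observation if and only if $\alpha\le3$. A data-driven threshold attains the rate with $n$ replaced by $n/\log\log n$, and this loss is unavoidable.
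\end{abstract}

\section{Introduction}

Many questions about inequality and risk concern the tail of a variable that is never observed. Leading cases are the productivity of the best firms and the size of the worst permanent earnings shocks. The data typically consist of a few noisy measurements on each of many units.

However, extreme value theory has treated such data by requiring the noise to disappear from the tail. Either the number of measurements diverges \citep{sw22,morozov}, or the errors have lighter tails than the signal \citep{kk}. A short panel offers no assurance of either. Earnings growth, for example, often lacks a fourth and sometimes a second moment \citep{ssw}, and the transitory component may be responsible. The largest observations then describe the noise. To our knowledge, it has remained open whether the latent tail can be estimated at a useful rate in this situation, and what the best rate is. This paper settles both questions for Pareto-type tails in linear models with independent factors.

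Our starting point is an idea that \citet{sw24} developed for treatment effects under endogeneity. They observe that tail estimation does not require draws from the target distribution. One can take a possibly non-monotone estimate of its CDF, fit a power law through a weighted average of logarithms, and extrapolate. Their theory presumes that the CDF is identified and has an estimator with a Gaussian limit process. Both properties can fail here. We therefore construct a different function, which has the same tail as the latent CDF and can always be estimated at the rate $\sqrt n$. We then choose the weights of the logarithmic fit to cancel the difference between the two.

We obtain three results. First, the tail index and the extreme quantiles admit asymptotically normal estimators with no condition on the noise distributions (Theorem \ref{t:clt} and Corollary \ref{c:q}). Second, under polynomial envelopes on the noise, these estimators are minimax rate optimal, with no logarithmic gap (Theorem \ref{t:minimax} and Corollary \ref{c:q}). Knowledge of the noise distributions would not improve the rate. Third, we find the exact cost, in terms of rates, of adapting to an unknown second-order parameter (Theorem \ref{t:adapt}).

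\bigskip\noindent\textbf{Literature:}
For directly observed data, \citet{hw} give the optimal rate and \citet{ck} give the adaptive one. The closest work on latent heterogeneity is \citet{morozov}, who extends \citet{sw22} and characterizes when noisy proxies inherit the latent extreme value limit as the panel lengthens. He permits dependence between signal and noise, which we exclude. In exchange, we cover fixed panels in which the proxies have the wrong tail. \citet{virta} treat latent factors that can be recovered by inverting the mixing map. More recently, \citet{yue} fit a convolution model to noisy extremes, and \citet{qi} studies identification of a bounded tail under non-additive errors. Deconvolution methods \citep{kot,lv,br,drt} target the whole distribution or a fixed quantile. They restrict the zeros of the noise characteristic function, and their rates are logarithmic for supersmooth noise \citep{fan}. \citet{gll} use only low frequencies, as we do, but need a light-tailed signal.

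Several of our tools have precedents. The link between tails and the characteristic function near zero goes back to \citet{pitman}. Separating independent factors through the log characteristic function is classical \citep{klr}. \citet{bel} estimates the index of a L\'evy process by a weighted logarithmic fit, and our weights are those of Richardson extrapolation.

\section{The Main Theoretical Result}\label{s:main}

We observe $n$ independent copies of $Y\in\R^T$, with $T\ge2$ fixed, where
\begin{equation}\label{e:model}
Y=aX+\sum_{j=1}^K a_jU_j .
\end{equation}
The object of interest is the right tail of the CDF $F$ of the scalar $X$. Write $\bar F=1-F$.

\begin{assumption}\label{a:model}
The scalars $X,U_1,\dots,U_K$ are independent. The vector $a\neq0$ is known, and no $a_j$ is a scalar multiple of $a$.
\end{assumption}

The number $K$, the loadings $a_j$, and the distributions of the $U_j$ are unknown, and $K$ may exceed $T$. Factors with parallel loadings enter $Y$ only through one linear combination, which explains the last requirement.

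\begin{example}[Repeated Measurements; Kotlarski, 1967]\label{x:panel}
Let $Y_t=X+U_t$ for $t=1,\dots,T$. Then $a=(1,\dots,1)'$ and the $a_j$ are the unit vectors. Assumption \ref{a:model} also covers $Y_t=X+\epsilon_t$ with $\epsilon_1=U_1$, $\epsilon_t=\varrho\epsilon_{t-1}+U_t$, and an unknown $\varrho\ne1$. \qed
\end{example}

\begin{example}[Earnings Dynamics; Bonhomme and Robin, 2010]\label{x:earn}
Let earnings growth be $Y_t=Z_t+E_t-E_{t-1}$ for $t=1,2,3$, with independent permanent shocks $Z_t$ and transitory shocks $E_t$. For $X=Z_2$, we have $a=(0,1,0)'$. Up to sign, the six other loadings are $(1,0,0)'$ for $Z_1$ and $E_0$, $(0,0,1)'$ for $Z_3$ and $E_3$, $(1,-1,0)'$ for $E_1$, and $(0,1,-1)'$ for $E_2$. \qed
\end{example}

\begin{assumption}\label{a:rv}
For some $\alpha>0$, $\bar F(xy)/\bar F(y)\to x^{-\alpha}$ as $y\to\infty$ for every $x>0$.
\end{assumption}

Let $\varphi(s)=E[e^{is'Y}]$. We use $\varphi$ only on a ball of fixed radius $\delta>0$.

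\begin{assumption}\label{a:delta}
$|\varphi(s)-1|\le1/2$ whenever $|s|\le\delta$.
\end{assumption}

This concerns the choice of $\delta$ only, since every distribution satisfies it for small $\delta$.

Set $b=a/|a|^2$ and $\mathcal H=\{z:a'z=0\}$. Fix an even $C^\infty$ probability density $k$ on $\mathcal H$, supported in $|z|\le\delta/4$. Fix also an even $C^\infty$ function $\chi:\R\to[0,1]$ with $\chi(0)=1$, supported in $|t|\le\delta|a|/4$. With the principal logarithm, define
\begin{equation}\label{e:Phi}
\Phi(t)=\chi(t)\exp\left\{\int_{\mathcal H}\big[\log\varphi(tb+z)-\log\varphi(z)\big]k(z)\,dz\right\},
\end{equation}
and set $\Phi=0$ where $\chi=0$. The average over $z$ leaves the contribution of $X$ untouched, because $a'(tb+z)=t$. It turns the contribution of each $U_j$ into a smooth function of $t$, and a smooth factor cannot alter a power tail.

\begin{proposition}\label{p:id}
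Under Assumptions \ref{a:model}--\ref{a:delta}, there is a real Schwartz function $g$ with $\int g=1$ such that
\[
\Phi(t)=\int e^{itx}\,d\beta(x),\qquad\beta(x)=\int F(x-r)g(r)\,dr .
\]
Moreover, $(1-\beta(x))/\bar F(x)\to1$ as $x\to\infty$. Hence the law of $Y$ identifies $\alpha$, and it identifies $\bar F$ up to asymptotic equivalence.
\end{proposition}

\noindent Appendix \ref{A:id} gives the proof.

The function $\beta$ is the CDF of a signed measure, and it generally differs from $F$. Indeed, if the errors in Example \ref{x:panel} have compactly supported characteristic functions, the data say nothing about the characteristic function of $X$ outside a bounded interval.

We measure the tail of $\beta$ through a nonzero $C^\infty$ window $h\ge0$ supported in $[1,2]$. Let $\nu_y(t)=(2\pi)^{-1}\int e^{-itx}h(x/y)\,dx$ and
\[
\theta(y)=\int h(x/y)\,d\beta(x)=\int\nu_y(t)\Phi(t)\,dt .
\]
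We will see that $\theta(y)\sim H(\alpha)\bar F(y)$, where $H(\alpha)=\alpha\int h(x)x^{-\alpha-1}dx$. The unknown $g$ adds powers of $1/y$ to $\log\theta(y)$. To remove them, fix an integer $J\ge0$ and define weights $v_l$ and $w_l$, $0\le l\le J+1$, by
\begin{equation}\label{e:w}
\sum_lv_lx^l=\prod_{m=1}^J\frac{x-2^{-m}}{1-2^{-m}},\qquad
\sum_lw_lx^l=\frac{1-x}{\log2}\sum_lv_lx^l .
\end{equation}

Split the sample into $J+2$ folds of size $N=\lfloor n/(J+2)\rfloor$. For a threshold $u=u_n$, put $y_l=2^lu$ and $\theta_l=\theta(y_l)$. Obtain $\hat\theta_l$ from $\theta_l$ by substituting the empirical characteristic function $\hat\varphi$ of fold $l$ for $\varphi$ in \eqref{e:Phi}. Our estimator is
\begin{equation}\label{e:alpha}
\hat\alpha=\hat\alpha(u)=\sum_{l=0}^{J+1}w_l\log\hat\theta_l .
\end{equation}
Any estimator is set to one if its formula is undefined. The influence function of the estimator of $\theta(y)$ is
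\begin{equation}\label{e:G}
G_y(x)=\iint\nu_y(t)\Phi(t)\left[\frac{e^{i(tb+z)'x}}{\varphi(tb+z)}-\frac{e^{iz'x}}{\varphi(z)}\right]k(z)\,dz\,dt .
\end{equation}
By symmetry, $\hat\theta_l$ and $G_y$ are real. Let $\Xi_l=E[G_{y_l}(Y)^2]$. Let $\hat\Xi_l$ be the mean of $\hat G_{y_l}(Y_i)^2$ over fold $l$, where $\hat G$ uses $\hat\varphi$ in \eqref{e:Phi} and \eqref{e:G}. Define
\[
\sigma_n^2=\sum_l\frac{w_l^2\,\Xi_l}{N\theta_l^2},\qquad
\hat\sigma_n^2=\sum_l\frac{w_l^2\,\hat\Xi_l}{N\hat\theta_l^2}.
\]
The usual second-order condition serves to bound the bias.

\begin{assumption}\label{a:hall}
For some $c,L>0$ and $\rho\in(0,J+1]$, $|\bar F(x)-cx^{-\alpha}|\le Lx^{-\alpha-\rho}$ for all $x\ge1$.
\end{assumption}

\begin{theorem}\label{t:clt}
Let Assumptions \ref{a:model}--\ref{a:delta} hold and $u\to\infty$. Then $\{n\bar F(u)\}^{-1}\lesssim\sigma_n^2\lesssim\{n\bar F(u)^2\}^{-1}$. If $\sigma_n\to0$, then $\hat\sigma_n/\sigma_n\overset{p}{\to}1$ and
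\[
\hat\sigma_n^{-1}(\hat\alpha-\alpha-B_n)\overset{d}{\to}\mathcal N(0,1),
\]
where $B_n=\sum_lw_l\log\theta_l-\alpha\to0$. Under Assumption \ref{a:hall}, $B_n=O(u^{-\rho})$.
\end{theorem}

\noindent Appendix \ref{A:clt} gives the proof.

The theorem needs no moments, density, or smoothness of the noise. Under Assumption \ref{a:hall}, the choice $u=n^{1/(2\rho+2\alpha)}$ thus gives the rate $n^{-\rho/(2\rho+2\alpha)}$ for every noise distribution. Thresholds that make the bias negligible also always exist. Indeed, $N\sigma_n^2$ is a continuous function of $u$ that diverges and is $O(u^{2\alpha})$. Equating it to $n^{1-\eta}$ with $0<\eta<\rho/(\alpha+\rho)$ gives $\sigma_n\to0$ and $u^{-\rho}/\sigma_n\to0$.

We next find the best possible rate when the noise has a polynomial envelope. Write $\br{x}=1+|x|$.

\begin{assumption}\label{a:noise}
For each $j$, there is $\tau_j>0$ such that $P(|U_j-x|\le1)\le L\br{x}^{-1-\tau_j}$ for all $x\in\R$.
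\end{assumption}

A Student-$t$ law with $\tau_j$ degrees of freedom is the typical case. Discrete and asymmetric laws are allowed, and $\tau_j$ may be far below $\alpha$. Define
\begin{equation}\label{e:kappa}
\kappa=\min\Big\{\sum_{j\in\cS}(1+\tau_j)-1\;:\;\cS\subset\{1,\dots,K\},\ a\in\operatorname{span}(a_j:j\in\cS)\Big\},
\end{equation}
with $\min\emptyset=\infty$. To imitate a value of $X$ of order $y$, several noise factors must be large, and their sum must land within a bounded distance of the line through $a$. For Student-$t$ noise, this has probability of order $y^{-\kappa}$.

Fix the loadings, the $\tau_j$, and $0<\alpha_-<\alpha_+$. Fix $L\ge2$ large enough that the Student-$t$ laws with $\tau_j$ degrees of freedom satisfy Assumption \ref{a:noise}. Let $\cP_\rho$ consist of the models satisfying Assumptions \ref{a:model}, \ref{a:hall}, and \ref{a:noise} with $\alpha\in[\alpha_-,\alpha_+]$, $c\in[1/L,L]$, and $P(X<-x)\le L/\log(2+x)$ for $x>0$. The last condition only ensures tightness. By tightness, a single $\delta$ satisfies Assumption \ref{a:delta} throughout $\bigcup_\rho\cP_\rho$, and we fix such a $\delta$. Put
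\[
D=\max\{\alpha_+,\,2\alpha_+-\kappa\},\qquad r_n=n^{-\rho/(2\rho+D)} .
\]

\begin{theorem}\label{t:minimax}
(i) With $u=n^{1/(2\rho+D)}$, $\hat\alpha-\alpha=O_p(r_n)$ uniformly over $\cP_\rho$.

(ii) There is $c_*>0$ such that, for all large $n$,
\[
\inf_{\tilde\alpha}\sup_{P\in\cP_\rho}P\big(|\tilde\alpha-\alpha|\ge c_*r_n\big)\ge1/4,
\]
where the infimum is over all estimators. This bound persists if the $U_j$ are known to be Student-$t$ with $\tau_j$ degrees of freedom.
\end{theorem}

\noindent Appendix \ref{A:minimax} gives the proof.

When $\alpha_+\le\kappa$, the rate is that of \citet{hw} for a direct sample from $F$. When $\alpha_+>\kappa$, imitations outnumber true extremes even near the line through $a$. The logarithm in \eqref{e:Phi} removes them from $\theta(y)$, but they still enter the variance.

\section{Implications of the Main Theoretical Result}

Section \ref{s:q} turns to extreme quantiles. Section \ref{s:u} removes the need to know $\rho$ and $D$.

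\subsection{Extreme Quantiles}\label{s:q}

Let $Q(q)=\inf\{x:\bar F(x)\le q\}$. We estimate $\pi_n=cu^{-\alpha}$ and extrapolate as in \citet{weissman}:
\[
\hat\pi_n=H(\hat\alpha)^{-1}\prod_l\big(2^{l\hat\alpha}\hat\theta_l\big)^{v_l},\qquad
\hat Q(q)=u\,(\hat\pi_n/q)^{1/\hat\alpha}.
\]

\begin{corollary}\label{c:q}
(i) Under Assumptions \ref{a:model}--\ref{a:hall}, if $\sigma_n\to0$, $u^{-\rho}/\sigma_n\to0$, and $\pi_n/q_n\to\infty$, then
\[
\frac{\hat\alpha^2}{\hat\sigma_n\log(\hat\pi_n/q_n)}\,\log\frac{\hat Q(q_n)}{Q(q_n)}\overset{d}{\to}\mathcal N(0,1).
\]
(ii) Let $0<q_n\le1/n$. Both parts of Theorem \ref{t:minimax} hold for the estimand $\log Q(q_n)$, with the estimator $\log\hat Q(q_n)$ and the rate $r_n\log(1/q_n)$.
\end{corollary}

\noindent Appendix \ref{A:q} gives the proof.

Part (i) provides confidence intervals for latent quantiles beyond the range of the sample, again with arbitrary noise distributions.

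\subsection{Choice of the Threshold}\label{s:u}

We follow the comparison principle of \citet{gl}. Let $\ell_n=\log\log n$ and $\mathcal U=\{2^m:2^m\ge\log n,\ m\le(\log n)^2\}$. For $u\in\mathcal U$, put
\[
e_l=3\big(\ell_n\hat\Xi_l/N\big)^{1/2}+(\log n)/N,\qquad e(u)=2\sum_l|w_l|\,e_l/\hat\theta_l .
\]
Call $u$ admissible if $\hat\theta_l\ge2e_l$ for all $l$. Let $\hat u$ minimize, over admissible $u$,
\[
M(u)=e(u)+\max_{\text{admissible }u'\ge u}\big\{|\hat\alpha(u)-\hat\alpha(u')|-e(u)-e(u')\big\}_+ .
\]
This rule does not involve $\alpha_\pm$, $\rho$, the $\tau_j$, or the noise loadings. Write $r_n^*(\rho)=(\ell_n/n)^{\rho/(2\rho+D)}$.

\begin{theorem}\label{t:adapt}
Let $0<\rho_-<\rho_+\le J+1$.

(i) $\hat\alpha(\hat u)-\alpha=O_p(r_n^*(\rho))$ uniformly over $\rho\in[\rho_-,\rho_+]$ and $\cP_\rho$.

(ii) There is $c_*>0$ such that, for all large $n$,
\[
\inf_{\tilde\alpha}\sup_{\rho\in[\rho_-,\rho_+]}\sup_{P\in\cP_\rho}P\big(|\tilde\alpha-\alpha|\ge c_*r_n^*(\rho)\big)\ge1/2 .
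\]
\end{theorem}

\noindent Appendix \ref{A:adapt} gives the proof.

\section{The Two Examples Revisited}

\subsection{Example \ref{x:panel}: Repeated Measurements}

All $T$ errors are needed to span $a$, with or without autocorrelation. Hence $\kappa=\sum_t\tau_t+T-1$. Table \ref{tab} evaluates the rate for Cauchy errors. With these errors, each $Y_t$ and the average of the $Y_t$ have tail index one whenever $\alpha>1$, so a Hill estimator applied to them is inconsistent for $\alpha$.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline\hline
&$\alpha_+=2$&$\alpha_+=4$&$\alpha_+=6$\\\hline
$T=2$ $(\kappa=3)$&$1/4$&$1/7$&$1/11$\\
$T=3$ $(\kappa=5)$&$1/4$&$1/6$&$1/9$\\
$X$ observed&$1/4$&$1/6$&$1/8$\\\hline\hline
\end{tabular}
\caption{Minimax exponents $\rho/(2\rho+D)$ for $\rho=1$ and $\tau_t=1$.}\label{tab}
\end{table}

\subsection{Example \ref{x:earn}: Earnings Dynamics}

A set spanning $a$ must contain $E_1$ with one of $Z_1,E_0$, or $E_2$ with one of $Z_3,E_3$. Suppose that Assumption \ref{a:noise} holds with $\tau_E$ for the transitory shocks and with $\alpha_+$ for $Z_1$ and $Z_3$. Then $\kappa=\tau_E+\min\{\tau_E,\alpha_+\}+1$. Four years of earnings thus give the direct-observation rate for permanent shocks if and only if $\alpha_+\le2\tau_E+1$.

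\section{Summary and Discussions}

The tail of a latent factor can be recovered at a polynomial rate from two or more measurements, whatever the distributions of the independent noise. Following \citet{sw24}, we read the tail from an estimated signed CDF. The new step is to construct one that is correct only in the tail, which avoids the ill-posedness of deconvolution. Under polynomial envelopes, the single number $\kappa$ determines the cost of the noise.

The results have limits. They require independent factors, a known loading $a$, and a Pareto-type signal. Optimality concerns rates and not constants, and we claim it only under Assumption \ref{a:noise}. We have not studied finite-sample performance.

\section*{Appendix}
\appendix

Throughout, $\lesssim$ hides a constant that does not depend on $n$, $u$, or $y$, and these arguments are taken to be large. Under the conditions of Theorems \ref{t:minimax} and \ref{t:adapt}, all constants are uniform over the classes considered. We write $\mathcal Ff(t)=\int e^{itx}f(x)dx$ and $Ar=\sum_ja_jr_j$. The projection of $x$ on $\mathcal H$ is $x^\perp$, and $\varphi_X,\varphi_j$ are the characteristic functions of $X,U_j$.

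\section{Proof of Proposition \ref{p:id}}\label{A:id}

\begin{proof}
We have $\varphi(s)=\varphi_X(a's)\prod_j\varphi_j(a_j's)$. For $|s|\le\delta$, every factor has modulus at least $1/2$. Let $\psi_X$ and $\psi_j$ be the continuous logarithms vanishing at zero on $[-\delta|a|,\delta|a|]$ and $[-\delta|a_j|,\delta|a_j|]$. Uniqueness of continuous logarithms gives $\log\varphi(s)=\psi_X(a's)+\sum_j\psi_j(a_j's)$ on the ball.

Since $a_j^\perp\neq0$, the image of $k$ under $z\mapsto a_j'z$ has a $C^\infty$ density $k_j$ supported in $|r|\le\delta|a_j|/4$. Therefore
\[
\Phi=\varphi_X\,\chi e^{S},\qquad S(t)=\sum_j\int\psi_j(r)\big[k_j(r-t\,a_j'b)-k_j(r)\big]dr .
\]
The function $S$ is $C^\infty$ for $|t|<\delta|a|/2$, with $S(0)=0$ and $S(-t)=\overline{S(t)}$. Thus $\chi e^S=\mathcal Fg$ for a real Schwartz function $g$ with $\int g=1$. This gives the representation.

Next, $1-\beta(x)=\int\bar F(x-r)g(r)dr$. The region $|r|>x/2$ contributes $O(x^{-m})$ for every $m$, which is $o(\bar F(x))$. On $|r|\le x/2$, the ratio $\bar F(x-r)/\bar F(x)$ is bounded, and it tends to one for each fixed $r$. Dominated convergence finishes the proof.
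\end{proof}

Over $\bigcup_\rho\cP_\rho$, the $\varphi_j$ are equicontinuous by tightness and have modulus at least $1/2$ on these intervals. So the $\psi_j$ are uniformly bounded. Every derivative of $S$ and every Schwartz seminorm of $g$ is then uniformly bounded as well.

\begin{lemma}\label{l:bias}
Under Assumptions \ref{a:model}--\ref{a:delta}, $\theta(y)\sim H(\alpha)\bar F(y)$ and $B_n\to0$. Under Assumption \ref{a:hall} in addition,
\[
B_n=O(u^{-\rho}),\qquad\sum_lv_l\log(2^{l\alpha}\theta_l)=\log\{H(\alpha)\pi_n\}+O(u^{-\rho}).
\]
\end{lemma}

\begin{proof}
Integration by parts gives $\theta(y)=\int_1^2h'(x)(1-\beta(xy))dx$ and $H(\alpha)=\int_1^2h'(x)x^{-\alpha}dx$. The first claim follows from Proposition \ref{p:id} and local uniformity in Assumption \ref{a:rv}. From \eqref{e:w},
\[
\sum_lv_l=1,\quad\sum_lw_l=0,\quad\sum_lw_l\,l\log2=-1,\quad\sum_lv_l2^{-lm}=\sum_lw_l2^{-lm}=0\quad(1\le m\le J).
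\]
Since $\theta_l/\theta_0\to2^{-l\alpha}$, we get $B_n\to0$.

Under Assumption \ref{a:hall}, for $|r|\le x/2$,
\[
\bar F(x-r)=cx^{-\alpha}\Big\{\sum_{m=0}^J\binom{-\alpha}{m}(-r/x)^m+O\big(|r/x|^{J+1}+x^{-\rho}\big)\Big\}.
\]
Integrate against $g$, then against $h'$, and take logarithms. As $\rho\le J+1$, there are bounded coefficients $\lambda_m$, free of $y$, such that
\[
\log\theta(y)=\log\{cH(\alpha)\}-\alpha\log y+\sum_{m=1}^J\lambda_my^{-m}+O(y^{-\rho}).
\]
The identities for the weights give the remaining claims.
\end{proof}

\section{Proof of Theorem \ref{t:clt}}\label{A:clt}

Consider one fold, with estimator $\hat\theta(y)$ of $\theta(y)$. Let $\zeta=\hat\varphi-\varphi$ and $\mathcal E=\{\sup_{|s|\le\delta}|\zeta(s)|\le1/4\}$. The norm $\|\nu_y\|_1$ does not depend on $y$. Define
\[
R_y=\frac1{2\|\nu_1\|_1}\iint\big(|\zeta(tb+z)|^2+|\zeta(z)|^2\big)k(z)|\nu_y(t)|\,dz\,dt .
\]

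\begin{lemma}\label{l:lin}
Under Assumption \ref{a:delta}, $G_y$ is bounded uniformly in $y$ and $E[G_y(Y)]=0$. Also, $P(\mathcal E)\to1$ uniformly over tight families, and $P(NR_y>8x)\le5e^{-x}$. On $\mathcal E$, for all $y$,
\[
\Big|\hat\theta(y)-\theta(y)-\frac1N\sum_iG_y(Y_i)\Big|\lesssim R_y,\qquad\sup_x|\hat G_y(x)-G_y(x)|\lesssim R_y^{1/2}.
\]
\end{lemma}

\begin{proof}
The claims on $G_y$ follow from \eqref{e:G}, $|\Phi|\le2$, and $|\varphi|\ge1/2$. For $P(\mathcal E)\to1$, use a finite $\eta$-net, the bound $E|\zeta(s)|^2\le1/N$, and
\[
E\sup_{|s-s'|\le\eta}|\zeta(s)-\zeta(s')|\le2E\min\{\eta|Y|,2\}.
\]
Hoeffding's inequality for the real and imaginary parts gives $P(N|\zeta(s)|^2>x)\le4e^{-x/4}$, so $Ee^{N|\zeta(s)|^2/8}\le5$. As $R_y$ is an average of $|\zeta|^2$, Jensen's inequality gives $Ee^{NR_y/8}\le5$.

On $\mathcal E$, both $\varphi$ and $\hat\varphi$ lie in the disc of radius $3/4$ about one. Hence $\log\hat\varphi-\log\varphi=\zeta/\varphi+O(|\zeta|^2)$. Insert this in \eqref{e:Phi}, expand the exponential, whose argument is bounded, and apply Jensen's inequality to the squared term:
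\[
\hat\Phi(t)-\Phi(t)=\Phi(t)\int\Big[\frac{\zeta}{\varphi}(tb+z)-\frac{\zeta}{\varphi}(z)\Big]k(z)dz+O\Big(\int\big(|\zeta(tb+z)|^2+|\zeta(z)|^2\big)k(z)dz\Big).
\]
Integration against $\nu_y$ gives the first bound. The second follows from this display, $|1/\hat\varphi-1/\varphi|\le8|\zeta|$, and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
Define
\begin{equation}\label{e:hy}
h_y(x)=\int h\big((x+r)/y\big)g(r)\,dr=\int\nu_y(t)\mathcal Fg(t)e^{itx}dt .
\end{equation}
Then $\theta(y)=E[h_y(X)]$ and $\sup_x|h_y(x)-h(x/y)|\lesssim1/y$. Independence gives $E[e^{is'Y}|X]/\varphi(s)=e^{ia'sX}/\varphi_X(a's)$ for $|s|\le\delta$. Consequently, $E[G_y(Y)|X]=h_y(X)-\theta(y)$. Choose $1<x_1<x_2<2$ with $h>0$ on $[x_1,x_2]$. Then $E[h_y(X)^2]\gtrsim\bar F(x_1y)-\bar F(x_2y)\gtrsim\bar F(y)$, while $\theta(y)^2\lesssim\bar F(y)^2$. Hence
\begin{equation}\label{e:low}
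\bar F(u)\lesssim\Xi_l\lesssim1 .
\end{equation}
With Lemma \ref{l:bias}, this bounds $\sigma_n^2$ as claimed.

Let $s_l^2=\Xi_l/(N\theta_l^2)$. The second polynomial in \eqref{e:w} has degree $J+1$ and only positive roots, so every $w_l$ is nonzero. Thus $\sigma_n\asymp\max_ls_l$. If $\sigma_n\to0$, then \eqref{e:low} gives $N\Xi_l=(\Xi_l/\theta_l)^2/s_l^2\to\infty$.

As $G_y$ is bounded, Lindeberg's theorem shows that $V_l=(N\Xi_l)^{-1/2}\sum_iG_{y_l}(Y_i)$ is asymptotically standard normal. The $V_l$ come from different folds and are independent. The remainder in Lemma \ref{l:lin} is $O_p(1/N)=o_p((\Xi_l/N)^{1/2})$. Therefore
\begin{equation}\label{e:loglin}
\log(\hat\theta_l/\theta_l)=s_l\{V_l+o_p(1)\},
\end{equation}
and $\hat\alpha-\alpha-B_n=\sum_lw_ls_lV_l+o_p(\sigma_n)$. The vector $(w_ls_l/\sigma_n)_l$ has unit length. Passing to subsequences along which it converges yields $(\hat\alpha-\alpha-B_n)/\sigma_n\overset{d}{\to}\mathcal N(0,1)$.

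Finally, $(N\Xi_l)^{-1}\sum_iG_{y_l}(Y_i)^2$ has mean one and variance $O(1/(N\Xi_l))$. By Lemma \ref{l:lin}, on $\mathcal E$,
\begin{equation}\label{e:Xi}
\Big|\hat\Xi_l^{1/2}-\Big(\frac1N\sum_iG_{y_l}(Y_i)^2\Big)^{1/2}\Big|\lesssim R_{y_l}^{1/2}=O_p(N^{-1/2}).
\end{equation}
So $\hat\Xi_l/\Xi_l\overset{p}{\to}1$ and $\hat\sigma_n/\sigma_n\overset{p}{\to}1$. The claims on $B_n$ are in Lemma \ref{l:bias}.
\end{proof}

\section{Proof of Theorem \ref{t:minimax}}\label{A:minimax}

Call $\cS$ minimal if $a\in\operatorname{span}(a_j:j\in\cS)$ and no proper subset has this property. The vectors of a minimal set are linearly independent, and $a=\sum_{j\in\cS}\xi_ja_j$ with all $\xi_j\ne0$. For any $j_0\in\cS$, the projections $a_j^\perp$, $j\in\cS\setminus\{j_0\}$, are then linearly independent. Otherwise a nontrivial combination of those $a_j$ would be a multiple of $a$, contradicting independence or $\xi_{j_0}\ne0$. Put $\gamma_j=1+\tau_j$.

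\subsection{Upper Bound}

\begin{lemma}\label{l:var}
Uniformly over $\cP_\rho$, $E[G_y(Y)^2]\lesssim y^{-\alpha}+y^{-\kappa}$.
\end{lemma}

\begin{proof}
Since $G_y$ is bounded, it suffices to bound $E|G_y(Y)|$. The second term of \eqref{e:G} has modulus at most $2\theta(y)\lesssim y^{-\alpha}$. Call the first term $G_y^1$.

Lemma \ref{l:wiener} in Appendix \ref{A:wiener} provides functions $\omega_j$ with $\mathcal F\omega_j=1/\varphi_j$ on $[-\delta|a_j|/2,\delta|a_j|/2]$ and $E|\omega_j(r-U_j)|\lesssim\br{r}^{-\gamma_j}$. For $s=tb+z$ in the range of integration, $\Phi(t)/\varphi(s)=\mathcal Fg(t)\prod_j\mathcal F\omega_j(a_j's)$. By \eqref{e:hy} and Fubini's theorem,
\[
G_y^1(x)=\int_{\R^K}h_y\big(b'(x+Ar)\big)\,\tilde k\big((x+Ar)^\perp\big)\prod_j\omega_j(r_j)\,dr,\qquad\tilde k(x)=\int e^{iz'x}k(z)dz .
\]
Fix $m>T+\alpha_+$. We have $|\tilde k(x^\perp)|\lesssim\br{x^\perp}^{-m}$. Substituting $x=aX+AU$ and shifting $r$ by $U$ gives
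\[
E|G_y^1(Y)|\lesssim\int E|h_y(X+b'Ar)|\,\br{(Ar)^\perp}^{-m}\prod_j\br{r_j}^{-\gamma_j}dr .
\]
The function $h_y$ is bounded, and $|h_y(x)|\lesssim y^{-m}$ for $x\le y/2$. Thus the region $b'Ar\le y/4$ contributes $O(\bar F(y/4)+y^{-m})=O(y^{-\alpha})$. For a small fixed $\eta>0$, the region $|(Ar)^\perp|>\eta y$ contributes $O(y^{-m})$.

In the remaining region, let $\mathcal V$ be the span of those $a_j$ with $|r_j|>\eta y$. From $Ar=(b'Ar)a+(Ar)^\perp$,
\[
\frac y4\operatorname{dist}(a,\mathcal V)\le\eta y\Big(1+\sum_j|a_j|\Big).
\]
There are finitely many possible $\mathcal V$, so a small enough $\eta$ forces $a\in\mathcal V$. The region is therefore covered by the sets $\{|r_j|>\eta y\text{ for all }j\in\cS\}$ with $\cS$ minimal.

Fix such an $\cS$ and $j_0\in\cS$. For $j\in\cS\setminus\{j_0\}$, use $\br{r_j}^{-\gamma_j}\lesssim y^{-\gamma_j}$, and integrate $\br{(Ar)^\perp}^{-m}$ over these coordinates. Their projected loadings are linearly independent, so this integral is bounded uniformly in the other coordinates. The coordinate $j_0$ then contributes $O(y^{1-\gamma_{j_0}})$, and those outside $\cS$ contribute $O(1)$. The total is $O(y^{1-\sum_{j\in\cS}\gamma_j})=O(y^{-\kappa})$.
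\end{proof}

Lemmas \ref{l:bias} and \ref{l:var} give
\begin{equation}\label{e:D}
\Xi_l/\theta_l^2\lesssim u^{D},\qquad1/\theta_l\lesssim u^D .
\end{equation}
For $u=n^{1/(2\rho+D)}$, Lemma \ref{l:lin} and Chebyshev's inequality yield
\begin{equation}\label{e:rel}
\hat\theta_l/\theta_l-1=O_p\big((u^D/n)^{1/2}+u^D/n\big)=O_p(r_n)
\end{equation}
uniformly. Since $B_n=O(u^{-\rho})=O(r_n)$, part (i) follows.

\subsection{Lower Bound}

Here $\alpha=\alpha_+$, and $U_j$ has the Student-$t$ density $p_j(x)\asymp\br{x}^{-\gamma_j}$. For $0<\eta\le\min\{1,\rho\}$, let $\varepsilon=\eta u^{-\rho}$ and
\[
\bar F_0(x)=x^{-\alpha},\qquad\bar F_1(x)=x^{-\alpha}\max\{1,x/u\}^{\varepsilon}\qquad(x\ge1).
\]
Let $P_0$ and $P_1$ be the corresponding laws of $Y$. Clearly $P_0\in\cP_\rho$. The law $F_1$ has index $\alpha-\varepsilon$ and constant $c=u^{-\varepsilon}\in[1/2,1]$. Its Pareto approximation is exact above $u$. For $1\le x\le u$, the error is
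\[
x^{-\alpha+\varepsilon}(x^{-\varepsilon}-u^{-\varepsilon})\le x^{-\alpha+\varepsilon}\,\varepsilon\log(u/x)\le(\eta/\rho)\,x^{-\alpha+\varepsilon-\rho}.
\]
So $P_1\in\cP_\rho$ for large $u$.

\begin{lemma}\label{l:kl}
$\mathrm{KL}(P_1\|P_0)\le C\varepsilon^2u^{-D}$, with $C$ free of $\eta$ and $u$.
\end{lemma}

\begin{proof}
Let $f_0,f_1$ be the densities of $X$ and $\Delta=|f_1-f_0|$. Then $\Delta=0$ below $u$. Above $u$, $f_1/f_0=(1-\varepsilon/\alpha)(x/u)^\varepsilon$, whence $\Delta(x)\lesssim\varepsilon(x/u)^{\alpha/4}x^{-\alpha-1}$. This gives $\int\Delta^2/f_0\lesssim\varepsilon^2u^{-\alpha}$. The Kullback--Leibler divergence is at most the chi-squared divergence and cannot increase under a Markov kernel. The case $\kappa\ge\alpha$ follows.

Suppose $\kappa<\alpha$. A set $\cS$ attaining \eqref{e:kappa} is minimal. Put $W_j=U_j+\xi_jX$ for $j\in\cS$. Then $Y=\sum_{j\in\cS}a_jW_j+\sum_{j\notin\cS}a_jU_j$, so it suffices to compare the laws of $W=(W_j)_{j\in\cS}$. Under $f_0$, the density of $W$ is at least
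\[
\int_1^2f_0(x)\prod_{j\in\cS}p_j(w_j-\xi_jx)\,dx\gtrsim\prod_{j\in\cS}p_j(w_j).
\]
The chi-squared divergence is therefore at most a constant times
\begin{equation}\label{e:chi}
\iint\Delta(x)\Delta(x')\prod_{j\in\cS}I_j(x,x')\,dx\,dx',\qquad
I_j(x,x')=\int\frac{p_j(w-\xi_jx)\,p_j(w-\xi_jx')}{p_j(w)}\,dw .
\end{equation}
For $1\le x\le x'$, use $1/p_j(w)\lesssim x^{\gamma_j}+1/p_j(w-\xi_jx)$ and the convolution bound
\begin{equation}\label{e:conv}
\int\br{w}^{-\gamma}\br{x-w}^{-\gamma}dw\lesssim\br{x}^{-\gamma}\qquad(\gamma>1).
\end{equation}
Since $\xi_j\neq0$, they give $I_j\lesssim1+x^{\gamma_j}\br{x-x'}^{-\gamma_j}\le1+(\sqrt{xx'}/\br{x-x'})^{\gamma_j}$. By symmetry, the last bound holds for all $x,x'\ge1$. As $\sum_{j\in\cS}\gamma_j=\kappa+1$,
\[
\prod_{j\in\cS}I_j(x,x')\lesssim1+(xx')^{(\kappa+1)/2}\br{x-x'}^{-\kappa-1}.
\]
The function $\br{\cdot}^{-\kappa-1}$ is integrable. Young's inequality thus bounds \eqref{e:chi} by a constant times
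\[
\Big(\int\Delta\Big)^2+\int\Delta(x)^2x^{\kappa+1}dx\lesssim\varepsilon^2u^{-2\alpha}+\varepsilon^2u^{\kappa-2\alpha}\lesssim\varepsilon^2u^{-D}.
\]
The second integral converges because $\kappa+\alpha/2<2\alpha$.
\end{proof}

Take $u=n^{1/(2\rho+D)}$, so that $\varepsilon=\eta r_n$ and $n\,\mathrm{KL}(P_1\|P_0)\le C\eta^2$. For small $\eta$, Pinsker's inequality bounds the total variation distance between the two sample laws by $1/2$. The two indices differ by $\varepsilon$. Any estimator therefore errs by at least $\varepsilon/2$ with probability at least $1/4$ under one of the two laws. This proves part (ii). \qed

\section{Proof of Corollary \ref{c:q}}\label{A:q}

\begin{proof}
Assumption \ref{a:hall} implies $\log Q(q)=\alpha^{-1}\log(c/q)+O(q^{\rho/\alpha})$. For $q\le\pi_n$, it follows that
\begin{equation}\label{e:q}
\log\frac{\hat Q(q)}{Q(q)}=\Big(\frac1{\hat\alpha}-\frac1\alpha\Big)\log\frac{\pi_n}q+\frac1{\hat\alpha}\log\frac{\hat\pi_n}{\pi_n}+O(u^{-\rho}).
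\end{equation}
By Lemma \ref{l:bias} and smoothness of $\log H$, with probability tending to one,
\[
|\log(\hat\pi_n/\pi_n)|\lesssim\max_l|\log(\hat\theta_l/\theta_l)|+u^{-\rho}.
\]
In part (i), this is $O_p(\sigma_n)$ by \eqref{e:loglin}. Since $\log(\pi_n/q_n)\to\infty$, the first term of \eqref{e:q} dominates, and Theorem \ref{t:clt} gives the claim.

In part (ii), $q_n\le1/n\le\pi_n$ for large $n$, because $\alpha_+<2\rho+D$. The upper bound follows from \eqref{e:rel} and \eqref{e:q}. For the lower bound, take the two laws of Appendix \ref{A:minimax}, with $\alpha=\alpha_+$. Their log quantiles differ by
\[
\Big(\frac1{\alpha-\varepsilon}-\frac1\alpha\Big)\log\frac{u^{-\alpha}}{q_n}\ge\frac{\eta r_n}{\alpha^2}\Big(1-\frac{\alpha}{2\rho+D}\Big)\log\frac1{q_n},
\]
and the same testing argument applies.
\end{proof}

\section{Proof of Theorem \ref{t:adapt}}\label{A:adapt}

\begin{proof}
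(i) We use Theorem 1 of \citet{ams}. For $N$ i.i.d.\ variables in an interval of length $\bar b$, with sample variance $\hat V$ (divisor $N$), it states that the sample mean is within $(2\hat Vx/N)^{1/2}+3\bar bx/N$ of the true mean with probability at least $1-3e^{-x}$.

Apply this inequality to $G_{y_l}(Y_i)$, and the tail bound of Lemma \ref{l:lin} to $R_{y_l}$, both with $x=3\ell_n$. There are $O((\log n)^2)$ pairs $(u,l)$, and $e^{-x}=(\log n)^{-3}$. By Lemma \ref{l:lin} and \eqref{e:Xi}, with probability tending to one uniformly,
\[
|\hat\theta_l-\theta_l|\le(6\ell_n\hat\Xi_l/N)^{1/2}+O(\ell_n/N)\le e_l\qquad\text{for all }u\in\mathcal U\text{ and all }l .
\]
Work on this event. For admissible $u$, we have $|\log(\hat\theta_l/\theta_l)|\le2e_l/\hat\theta_l$. By Lemma \ref{l:bias},
\begin{equation}\label{e:oracle}
|\hat\alpha(u)-\alpha|\le Cu^{-\rho}+e(u),\qquad\text{and hence}\qquad M(u)\le2Cu^{-\rho}+e(u).
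\end{equation}

Choose $u_*\in\mathcal U$ within a factor two of $(n/\ell_n)^{1/(2\rho+D)}$. At $u_*$, \eqref{e:Xi} and Markov's inequality give $\hat\Xi_l=O_p(\Xi_l+1/N)$. Then \eqref{e:D} gives
\[
e_l/\theta_l=O_p\big((\ell_nu_*^D/n)^{1/2}+u_*^D(\log n)/n\big)=O_p(r_n^*(\rho)).
\]
So $u_*$ is admissible with probability tending to one, and $e(u_*)=O_p(r_n^*(\rho))$. If $\hat u\ge u_*$, then $|\hat\alpha(\hat u)-\alpha|\le Cu_*^{-\rho}+M(\hat u)$. If $\hat u<u_*$, then $|\hat\alpha(\hat u)-\hat\alpha(u_*)|\le M(\hat u)+e(u_*)$. As $M(\hat u)\le M(u_*)$, \eqref{e:oracle} yields in both cases
\[
|\hat\alpha(\hat u)-\alpha|\le3Cu_*^{-\rho}+3e(u_*)=O_p(r_n^*(\rho)).
\]

(ii) The map $\rho\mapsto\rho/(2\rho+D)$ is continuous and strictly increasing. So there are $\bar m\gtrsim\log n$ points $\rho_m\in[\rho_-,\rho_+]$ with $r_n^*(\rho_{m+1})=r_n^*(\rho_m)/4$. Let $P_m\in\cP_{\rho_m}$ be the alternative of Appendix \ref{A:minimax} with $u=(n/\ell_n)^{1/(2\rho_m+D)}$ and $\varepsilon_m=\eta r_n^*(\rho_m)$. Lemma \ref{l:kl} gives $n\,\mathrm{KL}(P_m\|P_0)\le C\eta^2\ell_n$.

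The intervals with centers $\alpha_+-\varepsilon_m$ and radii $\varepsilon_m/2$ are disjoint. By Fano's inequality, the probability under $P_m$ that an estimator falls in the $m$-th interval, averaged over $m$, is at most $(C\eta^2\ell_n+\log2)/\log\bar m$. This is below $1/2$ for small $\eta$ and large $n$.
\end{proof}

\section{A Uniform Inversion Lemma}\label{A:wiener}

The following is a local, weighted form of Wiener's lemma. The squaring argument goes back to \citet{brand}; see also \citet{gk}. We include a proof because we need uniform constants.

\begin{lemma}\label{l:wiener}
Let $\gamma>1$ and $P(|U-x|\le1)\le L\br{x}^{-\gamma}$ for all $x$. Suppose that $|\varphi_U|\ge1/2$ on $[-2d,2d]$. Then there is a function $\omega$ with $\mathcal F\omega=1/\varphi_U$ on $[-d,d]$ and $|\omega(x)|+E|\omega(x-U)|\le C\br{x}^{-\gamma}$, where $C$ depends only on $(\gamma,L,d)$.
\end{lemma}

\begin{proof}
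Let $\|f\|_*=\sup_x\br{x}^\gamma|f(x)|$, and let $P_U$ be the law of $U$. We use three bounds:
\begin{gather*}
\|f_1*f_2\|_*\lesssim\|f_1\|_*\|f_2\|_1+\|f_1\|_1\|f_2\|_*,\\
\|f\|_1\lesssim\|f\|_*^{1/\gamma}\|f\|_\infty^{1-1/\gamma}\le\|f\|_*,\qquad\|f*P_{\pm U}\|_*\lesssim\|f\|_* .
\end{gather*}
The first holds because one of the two arguments in the convolution has modulus at least $|x|/2$. The second follows by splitting the integral at $|x|=(\|f\|_*/\|f\|_\infty)^{1/\gamma}$. The third follows from \eqref{e:conv} and $\br{x-U}^{-\gamma}\lesssim\int1\{|U-r|\le1\}\br{x-r}^{-\gamma}dr$.

Fix a Schwartz function $g_0$ such that $0\le\mathcal Fg_0\le1$, with $\mathcal Fg_0=1$ on $[-d,d]$ and $\mathcal Fg_0=0$ outside $[-2d,2d]$. Put $f=g_0-g_0*P_U*P_{-U}$. Then $\|f\|_*\lesssim1$ and $\mathcal Ff=(1-|\varphi_U|^2)\mathcal Fg_0\in[0,3/4]$. Fourier inversion gives $\|f^{*m}\|_\infty\lesssim(3/4)^m$. Therefore
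\[
\|f^{*2m}\|_*\lesssim\|f^{*m}\|_*^{1+1/\gamma}(3/4)^{m(1-1/\gamma)} .
\]
So $N_i=(4/3)^{2^i}\|f^{*2^i}\|_*$ satisfies $N_{i+1}\lesssim N_i^{1+1/\gamma}$, and $\log N_i\le C(1+1/\gamma)^i$. Since $1+1/\gamma<2$, $\|f^{*2^i}\|_*$ tends to zero at a speed controlled by $(\gamma,L,d)$.

The norm $\|\cdot\|_*$ is submultiplicative up to a constant. Hence there is $m_0$, depending only on $(\gamma,L,d)$, with $\|f^{*(m+m_0)}\|_*\le\|f^{*m}\|_*/2$ for all $m\ge1$. It follows that $\sum_{m\ge1}\|f^{*m}\|_*\lesssim1$. Set
\[
\omega=g_0*P_{-U}+g_0*P_{-U}*\sum_{m\ge1}f^{*m}.
\]
Then $\|\omega\|_*\lesssim1$, and the third bound controls $|\omega|*P_U$. On $[-d,d]$, $\mathcal F\omega=\overline{\varphi_U}/|\varphi_U|^2=1/\varphi_U$.
\end{proof}

\end{document}
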